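\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\cat}[1]{\textsc{#1}}

\title{Quantum group coproducts and prescribed eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short linear-algebra proof of Chirvasitu's theorem that a categorical product of bialgebras, of Hopf algebras, or of finitely many non-zero coalgebras is finite-dimensional exactly when all factors are and at most one has dimension $>1$. Given two factors of dimension $>1$, we exhibit a single functional on the product whose actions on finite-dimensional comodules restrict to every invertible matrix. This forces infinitely many simple comodules, and infinitely many of one dimension if the ground field is infinite. The construction is the same over all fields, and applies to every family of coalgebras with non-zero product.
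\end{abstract}

\noindent{\em Key words: Hopf algebra; bialgebra; coalgebra; characteristic polynomial; product; scalar extension; simple comodule}

\tableofcontents

\section*{Introduction}

M. Lorenz asked when a product in the category of Hopf algebras over a field $\Bbbk$ (dually, a coproduct of quantum groups) is finite-dimensional. Chirvasitu showed that this happens only for trivial reasons \cite[Theorem A]{chi}. His proof describes the comodules of a product by Tannaka reconstruction, reduces to two factors and enlarges the field. It then builds simple comodules in three separate cases, and counts them by estimating the dimension of a generic geometric quotient. Finite fields are reached by descent from the algebraic closure.

Section \ref{se:prod} replaces these steps with the choice of one linear isomorphism. The result is as follows; comodules are always counted up to isomorphism.

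\begin{theoremN}\label{thn:main}
  Let $\Bbbk$ be a field, and $P$ the product of a family of $\Bbbk$-bialgebras, of Hopf $\Bbbk$-algebras, or of finitely many non-zero $\Bbbk$-coalgebras.
  \begin{enumerate}[(1),wide]
  \item $P$ is finite-dimensional if and only if every factor is, and at most one factor has dimension $>1$.
  \item If two factors have dimension $>1$, then $P$ has infinitely many simple comodules. If $\Bbbk$ is also infinite, infinitely many of them have the same dimension.
  \item If $\Bbbk$ is finite and the factors are finite-dimensional, with only finitely many of dimension $>1$, then $P$ has finitely many comodules in each finite dimension.
  \end{enumerate}
  The same statements hold for an arbitrary family of coalgebras whose product is non-zero.
\end{theoremN}

This covers Theorem 1.4, Corollary 1.8 and Theorem 1.9 of \cite{chi}, which are the results summarized in its Theorem A. That summary misstates the finite-field case, and two tacit hypotheses are needed in the body; see Remarks \ref{res:hyp}. The assertion about infinite families of coalgebras is not in \cite{chi}.

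The idea is this. A finite-dimensional $P$-comodule is a vector space with one comodule structure for each factor, subject to no compatibility. A factor of dimension $>1$ supplies an operator $a$ and a vector $u$ with $u,au$ independent, and a second factor supplies $b$ and $v$ with $v,bv$ independent. For a scalar $t\ne 0$, identify the two underlying spaces so that
\begin{equation*}
  v=au\qquad\text{and}\qquad bv=tu.
\end{equation*}
Then $abv=tv$. Thus $ab$ takes on every non-zero eigenvalue in a fixed dimension, while each simple comodule accounts for only finitely many. Using a matrix in place of $t$ makes the argument work over finite fields too.

Several earlier constructions are related. Starting a basis with $u,au$ for a non-scalar $a$ is a classical way of prescribing entries or eigenvalues of matrices \cite{fil,sou}, and closing a cycle of vectors with an invertible matrix is familiar from band modules \cite{rin}. The closest construction we know is Safonkin's \cite[Lemma 3.2 and Proposition 3.3]{saf}. In characteristic zero, he glues representations of two algebras along a cycle of vectors and rescales them, in order to show that certain traces on the free product do not vanish. Our gluing has the shape of his shortest cycle, but prescribes an invariant subspace and the action on it, so that no trace has to be expanded. For finitely many finite-dimensional factors, part (1) can also be deduced from Lichtman's theorem that free products of algebras preserve residual finite-dimensionality (recalled in \cite[\S 1]{saf}). Simple modules over free products of semisimple algebras are studied through quiver moduli, over algebraically closed fields, in \cite{bdg}. We use none of these results.

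Section \ref{se:ext} records one consequence for scalar extension. The other results of \cite[\S 2]{chi} are neither used nor reproved here.

\section{Comodules over coalgebra (bialgebra, Hopf algebra) products}\label{se:prod}

Coalgebras and their morphisms are counital, and comodules are right comodules. A $C$-comodule $(M,\rho)$ is a left module over the convolution algebra $C^*$, via
\begin{equation*}
  a\cdot y:=(\id\otimes a)\rho(y),\qquad a\in C^*,\ y\in M,
\end{equation*}
and subcomodules are submodules. We take two standard facts for granted.

\begin{itemize}[wide]
\item Every element of a comodule lies in a finite-dimensional subcomodule \cite[5.1.1]{mont}. In particular, simple comodules are finite-dimensional, and a non-zero coalgebra has a non-zero finite-dimensional comodule.

\item The categories $\cat{Coalg}$, $\cat{BiAlg}$ and $\cat{HAlg}$ of coalgebras, bialgebras and Hopf algebras have products \cite{ago}. The forgetful functors from the last two to $\cat{Coalg}$ preserve products, since they have left adjoints: the free bialgebra \cite[Theorem 5.3.1]{rad} and the free Hopf algebra \cite{tak} on a coalgebra.
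\end{itemize}

It is therefore enough to work in $\cat{Coalg}$. Throughout, $(C_i)_{i\in I}$ is a family of coalgebras, with product $P$ and projections $\pi_i:P\to C_i$. The first part of the following lemma is the only portion of \cite[Theorem 1.2]{chi} that we need, and it has a direct proof.

\begin{lemma}\label{le:comod}
  \begin{enumerate}[(1),wide]
  \item Corestriction along the $\pi_i$ is a bijection from the $P$-comodule structures on a finite-dimensional vector space $M$ to the families consisting of one $C_i$-comodule structure on $M$ for each $i$.
  \item $P\ne 0$ if the $C_i$ are bialgebras, or if they are non-zero and $I$ is finite.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Fix a basis $e_1,\dots,e_d$ of $M$. The formula $\rho(e_s)=\sum_r e_r\otimes c_{rs}$ defines a $C$-comodule structure exactly when $\Delta(c_{rs})=\sum_l c_{rl}\otimes c_{ls}$ and $\varepsilon(c_{rs})=\delta_{rs}$. Such a structure is thus a morphism to $C$ from the matrix coalgebra $M_d(\Bbbk)^*$, and corestriction is composition of morphisms. Now apply the universal property of $P$.

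  (2) By (1), it suffices to find $C_i$-comodules of a common finite positive dimension. For bialgebras take the trivial ones. For a finite family take any non-zero finite-dimensional comodules, and equalize their dimensions by forming direct sums of copies.
\end{proof}

The substance of Theorem \ref{thn:main} is its second part.

\begin{theorem}\label{th:simples}
  Suppose that $P\ne 0$, and that $\dim C_\alpha>1$ and $\dim C_\beta>1$ for some $\alpha\ne\beta$. Then $P$ has infinitely many simple comodules. If $\Bbbk$ is infinite, infinitely many of them have the same dimension.
\end{theorem}

The comodules will be composition factors of those built next.

\begin{proposition}\label{pr:anyT}
  Under the hypotheses of Theorem \ref{th:simples}, there are $w\in P^*$ and $n\ge 1$ with the following property. For all $m\ge 1$ and $T\in GL_m(\Bbbk)$, some $nm$-dimensional $P$-comodule contains a $w$-invariant copy of $\Bbbk^m$ on which $w$ acts as $T$.
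\end{proposition}
\begin{proof}
  Choose $0\ne u\in C_\alpha$ with $\varepsilon(u)=0$, and $a\in C_\alpha^*$ with $a(u)=1$. In the comodule $C_\alpha$ we have $\varepsilon(a\cdot u)=a(u)=1$, so $u$ and $a\cdot u$ are linearly independent. They lie in a finite-dimensional subcomodule $U$. In the same way, choose $b\in C_\beta^*$ and a finite-dimensional $C_\beta$-comodule $V$ containing independent vectors $v$ and $b\cdot v$. Let $W$ be a non-zero finite-dimensional $P$-comodule. After replacing each of $U,V,W$ by a direct sum of copies of itself, all three have the same dimension $n$. Put
  \begin{equation*}
    w:=(a\circ\pi_\alpha)(b\circ\pi_\beta)\in P^*.
  \end{equation*}

  Given $T$, tensor the three comodules with $\Bbbk^m$, and write $M:=U\otimes\Bbbk^m$. The rules
  \begin{equation*}
    v\otimes x\longmapsto (a\cdot u)\otimes x,
    \qquad
    (b\cdot v)\otimes x\longmapsto u\otimes Tx
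    \qquad(x\in\Bbbk^m)
  \end{equation*}
  define an isomorphism between $2m$-dimensional subspaces of $V\otimes\Bbbk^m$ and $M$. Extend it to a linear isomorphism $g:V\otimes\Bbbk^m\to M$.

  Give $M$ its own $C_\alpha$-comodule structure, and the $C_\beta$-comodule structure transported along $g$. For the remaining $i$, transport the $C_i$-comodule structure of $W\otimes\Bbbk^m$ along any linear isomorphism. By Lemma \ref{le:comod}(1) this makes $M$ a $P$-comodule, on which $w$ acts as $b$ followed by $a$:
  \begin{equation*}
    (a\cdot u)\otimes x=g(v\otimes x)
    \ \xmapsto{\ \ b\ \ }\
    g\big((b\cdot v)\otimes x\big)=u\otimes Tx
    \ \xmapsto{\ \ a\ \ }\
    (a\cdot u)\otimes Tx.
  \end{equation*}
  So $w$ acts as $T$ on $(a\cdot u)\otimes\Bbbk^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:simples}]
  Let $p\ne X$ be a monic irreducible polynomial in $\Bbbk[X]$. Its companion matrix is invertible, so by Proposition \ref{pr:anyT}, $p$ divides the characteristic polynomial of $w$ on a comodule of dimension $n\deg p$. Being irreducible, $p$ then divides the characteristic polynomial of $w$ on some composition factor $S_p$, with $\dim S_p\le n\deg p$.

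  A characteristic polynomial has finitely many monic irreducible divisors, so each isomorphism class occurs as $S_p$ for only finitely many $p$. By Euclid's argument there are infinitely many $p$, and hence infinitely many classes. If $\Bbbk$ is infinite, the polynomials $X-t$ with $t\in\Bbbk^\times$ already give infinitely many classes, all of dimension at most $n$.
\end{proof}

The other two parts of Theorem \ref{thn:main} now follow quickly.

\begin{corollary}\label{cor:equiv}
  Suppose that $P\ne0$, and consider the following conditions.
  \begin{enumerate}[(a),wide]
  \item Every $C_i$ is finite-dimensional, and at most one has dimension $>1$.
  \item $P$ is finite-dimensional.
  \item $P$ has finitely many simple comodules.
  \item $P$ has finitely many simple comodules in each dimension.
  \end{enumerate}
  Then {\rm (a)} $\Leftrightarrow$ {\rm (b)} $\Rightarrow$ {\rm (c)} $\Rightarrow$ {\rm (d)}. If the $C_i$ are finite-dimensional, then {\rm (a)}, {\rm (b)} and {\rm (c)} are equivalent, and over an infinite field so are all four.
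\end{corollary}
\begin{proof}
  No $C_i$ is zero, since it receives a counital map from $P$. A $1$-dimensional coalgebra is isomorphic to the terminal object $\Bbbk$, and can be omitted from a product. So if at most one factor has dimension $>1$, then $P$ is isomorphic to that factor, or to $\Bbbk$ if there is none. This gives (a) $\Rightarrow$ (b). Comodules over a finite-dimensional $P$ are the same as modules over the finite-dimensional algebra $P^*$, whence (b) $\Rightarrow$ (c). The implication (c) $\Rightarrow$ (d) is trivial.

  Conversely, assume (c), or assume (d) with $\Bbbk$ infinite. By Theorem \ref{th:simples}, at most one factor has dimension $>1$. This proves (a) when the factors are known to be finite-dimensional. It also proves (b) $\Rightarrow$ (a), because that factor is isomorphic to $P$.
\end{proof}

\begin{lemma}\label{le:finfld}
  Suppose that $P\ne 0$, that $\Bbbk$ is finite, and that the $C_i$ are finite-dimensional, with only finitely many of dimension $>1$. Then $P$ has finitely many comodules in each finite dimension.
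\end{lemma}
\begin{proof}
  There are finitely many linear maps $\Bbbk^d\to\Bbbk^d\otimes C_i$, and exactly one of them is a comodule structure when $\dim C_i=1$. Apply Lemma \ref{le:comod}(1).
\end{proof}

In view of Lemma \ref{le:comod}(2), Theorem \ref{thn:main} is now proved: its three parts are Corollary \ref{cor:equiv}, Theorem \ref{th:simples} and Lemma \ref{le:finfld} respectively.

\begin{remarks}\label{res:hyp}
  \begin{enumerate}[(1),wide]
  \item Part (2) of \cite[Theorem A]{chi} is garbled as printed. The abstract there says that, over a finite field, finitely many finite-dimensional factors of dimension $>1$ still give a finite-dimensional product, and Theorem \ref{th:simples} rules this out. The intended statement is \cite[Corollary 1.8]{chi}: conditions (a), (b) and (c) remain equivalent, while (d) is strictly weaker and holds in the setting of Lemma \ref{le:finfld}. That is what we proved. For strictness, take any two finite-dimensional factors of dimension $>1$.

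  \item The implications from (c) or (d) to (a) do require finite-dimensional factors, a hypothesis left out of the statements in \cite{chi}. Indeed, the Hopf algebra $\Bbbk[x]$ with $x$ primitive has only one simple comodule, and is the product of a one-member family. For arbitrary factors with $P\ne0$, the proof of Corollary \ref{cor:equiv} shows that (c) holds exactly when at most one factor has dimension $>1$ and that factor has finitely many simple comodules. The same goes for (d) over an infinite field, counting in each dimension.

  \item Zero coalgebras must be excluded, since one zero factor forces $P=0$. An infinite product of non-zero coalgebras can also vanish \cite[Remarks 1.6(2)]{chi}. By Lemma \ref{le:comod}(1), $P\ne0$ exactly when, for some $N$, every $C_i$ has a non-zero comodule of dimension at most $N$; for sufficiency, form direct sums of dimension $N!$. Together with Corollary \ref{cor:equiv}, this determines all coalgebra families with finite-dimensional product.
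  \end{enumerate}
\end{remarks}

\section{Products along transcendental extensions}\label{se:ext}

Write $(-)_{\Bbbk'}$ for scalar extension along $\Bbbk\le\Bbbk'$. By \cite[Theorem 2.13]{chi}, a non-algebraic extension never preserves the product of two copies of a coalgebra of finite dimension $>1$. Prescribing a transcendental eigenvalue gives the same conclusion for all the products in Theorem \ref{th:simples}.

\begin{corollary}
  Under the hypotheses of Theorem \ref{th:simples}, if $(-)_{\Bbbk'}$ preserves the product $P=\prod_i C_i$, then $\Bbbk'$ is algebraic over $\Bbbk$.
\end{corollary}
\begin{proof}
  Run the proof of Proposition \ref{pr:anyT} for $P_{\Bbbk'}=\prod_i (C_i)_{\Bbbk'}$, choosing $a$ and $b$ to be defined over $\Bbbk$. The resulting functional is the scalar extension of some $w\in P^*$. For each $0\ne t\in\Bbbk'$ we obtain a $P_{\Bbbk'}$-comodule with a vector $y\ne0$ such that $w\cdot y=ty$. Write $\rho(y)$ as a finite sum $\sum_j y_j\otimes c_j$ with $c_j\in P$. Then
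  \begin{equation*}
    t^r y=w^r\cdot y=\sum_j w^r(c_j)\,y_j\qquad(r\ge0),
  \end{equation*}
  with all $w^r(c_j)\in\Bbbk$. The vectors $t^ry$ therefore span a finite-dimensional $\Bbbk$-space, so $t$ is algebraic over $\Bbbk$.
\end{proof}

\end{document}
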